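\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\spnewtheorem*{proofsketch}{Proof Sketch}{\itshape}{\rmfamily}
\newcommand{\supp}{\mathrm{support}}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{S^2_\Delta}
\newcommand{\rhog}{\rho^{\mathrm{g}}}

\begin{document}

\title{Robust Probabilistic Bisimilarity Distances:\\ The Exact Size of the Jump}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Robust Probabilistic Bisimilarity Distances}
\institute{}
\maketitle

\begin{abstract}
An arbitrarily small change to the transition probabilities of a labelled Markov chain can make the probabilistic bisimilarity distance jump. Recent work determines when this happens. We determine by how much. As the perturbation vanishes, the possible limits of the distance between two states form an interval. Its lower end is the unperturbed distance. Its upper end is the least probability that a Markovian coupling fails to merge the two states before their labels differ. This upper end is computable in polynomial time, and the perturbed distance leaves the interval by an amount at most linear in the perturbation. We also find the exact upper limit under perturbations that preserve the graph of the chain. Two natural extensions are intractable: with shared parameters the size of the jump is NP-hard to compute, and if only prescribed transitions may be added then continuity itself is coNP-hard.
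\end{abstract}

\section{Introduction}

A probabilistic model is often simplified, before it is verified, by merging states that behave alike. For labelled Markov chains the standard criterion is the probabilistic bisimilarity of Larsen and Skou~\cite{LS89}. It requires probabilities to match exactly, which led Giacalone et al.~\cite{GJS90} to advocate distances in place of equivalences. The \emph{probabilistic bisimilarity distance} $\delta$ of Desharnais et al.~\cite{DGJP04} takes values in $[0,1]$ and vanishes precisely on bisimilar states. It is a least fixed point~\cite{BW01} and can be computed in polynomial time~\cite{CBW12}.

However, Jaeger et al.~\cite{JMLM14} observed that $\delta$ does not depend continuously on the transition probabilities. Fatmi, Kiefer, Parker and Van Breugel~\cite{FKPB25} therefore introduced \emph{robust bisimilarity}. Their main theorem states that the distance between robustly bisimilar states is continuous. In~\cite{FKPB26} they proved the converse for bisimilar states, characterized continuity for all pairs of states, and showed how to decide it in polynomial time.

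These results tell us whether the distance can jump. A user who tolerates some error also needs to know how far it can jump. The answer may depend on whether transitions can be added, and the case in which they cannot was proposed for future work in~\cite{FKPB25}.

\begin{example}\label{ex:size}
Let $a$ and $b$ be absorbing blue states, and let $r$ be an absorbing red state. Let $h$ and $h'$ be the heads states of two disjoint copies of a two-state chain that tosses a fair coin forever. State $s$ moves to $r$, $a$, $h$ with probabilities $0.97$, $0.02$, $0.01$. State $t$ has the same label and moves to $r$, $b$, $h'$ with the same probabilities.

The pairs $(a,b)$, $(h,h')$ and $(s,t)$ all have distance zero, and all three distances are discontinuous. The largest possible jumps are $1$, $1$ and only $0.03$, respectively. If no transitions may be added, they are $0$, $1$ and $0.01$.
\end{example}

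\begin{example}\label{ex:merge}
To produce the largest jump it is not enough to destroy bisimilarity. Fix $c\in(0,1]$, and let the state $a$ above move to $r$ with probability $c\eps$ and to $b$ with probability $(1-c)\eps$. For every $\eps\in(0,1]$, the distance between $a$ and $b$ is $c$. The perturbation that separates the two states also gives them a way to merge.
\end{example}

In this paper, we introduce the \emph{robust distance} $\rho_\tau$ of a chain with transition function $\tau$. It is a pseudometric that vanishes exactly on robustly bisimilar states, and it can be computed in polynomial time. Our main result, Theorem~\ref{thm:main}, shows that the possible limits of $\delta_\sigma(s,t)$ as $\sigma\to\tau$ are exactly the numbers in
\[
[\,\delta_\tau(s,t),\ \rho_\tau(s,t)\,].
\]
One sequence of perturbations attains the upper end for all pairs at once. Continuity, the subject of~\cite{FKPB25,FKPB26}, is the case in which the interval is a point. The same theorem gives the exact upper limit under perturbations that preserve the graph. In both settings we bound the error linearly in the size of the perturbation.

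Secondly, we ask whether these results extend to other sets of perturbations. If the graph is preserved and the probabilities depend affinely on shared parameters, then continuity can still be decided in polynomial time, but the size of the jump is NP-hard to compute. If only a prescribed set of transitions may be added, then continuity is coNP-hard, even for bisimilar states. Thus the problem is tractable when all new transitions are allowed and when none are, but not in between, unless $\mathrm{P}=\mathrm{NP}$.

Perturbations that add no transitions are also studied by Fatmi, Kiefer, Main and Parker~\cite{FKMP26}, who characterize the pairs that remain \emph{exactly} bisimilar under all of them. Kiefer and Tang~\cite{KT20} consider related questions for Markov decision processes. Our concern is the value of the distance near a given chain.

The paper is organized as follows. Sections~\ref{sec:lmc} and~\ref{sec:distance} recall the model and the distance. Section~\ref{sec:robust} defines the robust distance and states the main theorem. Section~\ref{sec:attain} constructs the extremal perturbations, and Section~\ref{sec:algorithm} gives the algorithm. Section~\ref{sec:restricted} treats restricted perturbations, and Section~\ref{sec:conclusion} concludes. Every proof that is sketched in the text is given in full in the appendix.

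\section{Labelled Markov Chains and Perturbations}\label{sec:lmc}

For a finite set $X$, let $\Dist(X)$ be the set of probability distributions on $X$, and let $\one_x$ be the distribution concentrated at $x$. For $\mu,f:X\to\mathbb{R}$ and $A\subseteq X$, we write $\mu(A)=\sum_{x\in A}\mu(x)$ and $\mu\cdot f=\sum_{x\in X}\mu(x)f(x)$. A \emph{coupling} of $\mu,\nu\in\Dist(X)$ is a distribution on $X\times X$ with marginals $\mu$ and $\nu$. The couplings form a polytope $\Omega(\mu,\nu)$.

A \emph{labelled Markov chain} $\langle S,L,\tau,\ell\rangle$ has a finite set $S$ of states, a finite set $L$ of labels, a transition function $\tau:S\to\Dist(S)$ and a labelling $\ell:S\to L$. As in~\cite{FKPB25}, we assume that at least two labels occur, since otherwise all distances are zero for every $\tau$. The \emph{successors} of $s$ are the states in $\supp(\tau(s))$. They define the graph of the chain. The \emph{trace} of an infinite path is its sequence of labels.

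A \emph{closed class} is a bottom strongly connected component of the graph, and its states are \emph{recurrent}. We use three standard facts about finite chains. Almost every path enters a closed class and visits all its states. Each closed class has a unique stationary distribution, which is positive on the class. A state is recurrent if and only if its $k$-step return probabilities do not tend to zero.

\begin{definition}
An equivalence relation $R$ on $S$ is a \emph{bisimulation} for $\tau$ if all $(s,t)\in R$ satisfy $\ell(s)=\ell(t)$ and $\tau(s)(B)=\tau(t)(B)$ for every $B\in S/R$. The greatest bisimulation is called \emph{bisimilarity} and is denoted by $\sim_\tau$. Its equivalence classes are called \emph{blocks}.
\end{definition}

Equivalently, related states $s,t$ have the same label and some coupling of $\tau(s)$ and $\tau(t)$ is supported in $R$~\cite[Theorem~4.6]{JL91}.

A \emph{perturbation} of $\tau$ is any $\sigma:S\to\Dist(S)$, and its size is
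\[
\|\sigma-\tau\|=\max_{s\in S}\ \tfrac12\sum_{u\in S}|\sigma(s)(u)-\tau(s)(u)|.
\]
It is \emph{graph-preserving} if $\supp(\sigma(s))=\supp(\tau(s))$ for all $s$. For small perturbations this just means that no transition is added.

\section{Probabilistic Bisimilarity Distances}\label{sec:distance}

Let $\diag=\{(s,s)\mid s\in S\}$ and $S^2_1=\{(s,t)\mid\ell(s)\neq\ell(t)\}$. For $d:S^2\to[0,1]$, put $K_d(\mu,\nu)=\min_{\omega\in\Omega(\mu,\nu)}\omega\cdot d$ and $\ker d=\{p\in S^2\mid d(p)=0\}$. Functions are ordered pointwise, and all pseudometrics take values in $[0,1]$.

\begin{definition}
The \emph{bisimilarity distance} $\delta_\tau$ is the least fixed point of the monotone operator $\Delta_\tau$ on $S^2\to[0,1]$ given by
\[
\Delta_\tau(d)(s,t)=
\begin{cases}
1&\text{if }(s,t)\in S^2_1,\\
K_d(\tau(s),\tau(t))&\text{otherwise.}
\end{cases}
\]
\end{definition}

\begin{theorem}[\cite{DGJP04,T18}]\label{thm:kernel}
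$\delta_\tau$ is a pseudometric, and $\ker\delta_\tau=\mathord{\sim_\tau}$.
\end{theorem}

For a pseudometric $d$, Kantorovich--Rubinstein duality (see~\cite{BSW08}) states that
\begin{equation}\label{eq:dual}
K_d(\mu,\nu)=\max\{(\mu-\nu)\cdot f\mid f(u)-f(v)\le d(u,v)\text{ for all }u,v\in S\}.
\end{equation}
Hence $\Delta_\tau$ maps pseudometrics to pseudometrics. The values of each $f$ in~\eqref{eq:dual} differ by at most one, so all pseudometrics $d,e$ satisfy
\begin{equation}\label{eq:joint}
\|\Delta_\sigma(d)-\Delta_\tau(e)\|_\infty\le 2\|\sigma-\tau\|+\|d-e\|_\infty .
\end{equation}
Let $\Fix(\tau)$ be the set of pseudometrics that are fixed points of $\Delta_\tau$. The kernel of each of them is a bisimulation. By~\eqref{eq:joint},
\begin{equation}\label{eq:closed}
\text{if }\sigma_n\to\tau,\ d_n\in\Fix(\sigma_n)\text{ and }d_n\to d,\text{ then }d\in\Fix(\tau).
\end{equation}

\begin{definition}[\cite{FKPB25}]
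A \emph{policy} for $\tau$ is a function $P:S^2\to\Dist(S^2)$ such that $P(p)=\one_p$ for $p\in S^2_1$, and $P(s,t)\in\Omega(\tau(s),\tau(t))$ for all other pairs. States $s$ and $t$ are \emph{robustly bisimilar}, written $s\simeq t$, if under some policy $(s,t)$ reaches $\diag$ with probability one.
\end{definition}

Call $M\subseteq S^2\setminus S^2_1$ \emph{self-supporting} if for every $(s,t)\in M$ some coupling of $\tau(s)$ and $\tau(t)$ is supported in $M$. We use such sets much as self-closed relations are used in~\cite{BBLMTB21,F12}.

\begin{lemma}\label{lem:self}
Every self-supporting set is contained in $\sim_\tau$.
\end{lemma}
\begin{proof}
Let $d$ be $0$ on the set and $1$ elsewhere. Then $\Delta_\tau(d)\le d$, so $\delta_\tau\le d$ by the Knaster--Tarski theorem. Now apply Theorem~\ref{thm:kernel}.
\qed\end{proof}

\section{Robust Distances}\label{sec:robust}

The distance $\delta_\tau(s,t)$ is the least probability, over all policies, of reaching $S^2_1$~\cite{CBW12}. A run that avoids $S^2_1$ forever thus costs nothing, although a perturbation may eventually derail it. We charge for such a run unless it enters a set $Z$ of pairs that are known to remain bisimilar.

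\begin{definition}\label{def:rho}
For a bisimulation $Z$, let $\rho^Z_\tau(s,t)$ be the infimum, over all policies for $\tau$, of the probability that $(s,t)$ never reaches $Z$. The \emph{robust distance} $\rho_\tau$ is obtained by taking $Z=\diag$.
\end{definition}

\begin{proposition}\label{prop:gfp}
Let $Z$ be a bisimulation for $\tau$. Then $\rho^Z_\tau\in\Fix(\tau)$, and $\rho^Z_\tau$ is the greatest $d:S^2\to[0,1]$ that vanishes on $Z$ and satisfies $d\le\Delta_\tau(d)$. Some policy, called \emph{optimal}, attains the infimum for all pairs.
\end{proposition}
\begin{proofsketch}
Iterating $\Delta_\tau$ from the indicator function of $S^2\setminus Z$ is value iteration for a reachability objective in a finite Markov decision process.
\qed\end{proofsketch}

In particular, $\delta_\tau$ and $\rho_\tau$ are the least and the greatest element of $\Fix(\tau)$, and $\ker\rho_\tau=\mathord{\simeq}$. For unlabelled chains, the greatest fixed point of the Kantorovich operator was considered by V\"ollering~\cite{V17}.

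For graph-preserving perturbations we need a larger set $Z$. Let $D_\tau$ consist of $\diag$ and all pairs $(s,t)$ such that the infinite paths starting in $s$ or in $t$ all have one and the same trace. This is an equivalence relation. If it relates $s\neq t$, then it relates every successor of $s$ to every successor of $t$. Hence it is a bisimulation. It depends only on the graph and the labels. We write
\[
\rhog_\tau=\rho^{D_\tau}_\tau .
\]

The first part of the next theorem applies to all perturbations if $Z=\diag$, and to all graph-preserving ones if $Z=D_\tau$. The second part makes the lower semi-continuity of~\cite[Proposition~1]{FKPB25} quantitative.

\begin{theorem}\label{thm:bounds}
Let $Z$ be a bisimulation for $\tau$, and fix an optimal policy for $\rho^Z_\tau$. Let $T(s,t)$ be the expected number of steps that $(s,t)$ takes to reach $Z\cup\{p\mid\rho^Z_\tau(p)=1\}$.
\begin{enumerate}
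\item $T$ is finite, and for all $\sigma$ with $Z\subseteq\mathord{\sim_\sigma}$ and all $s,t\in S$,
\[
\delta_\sigma(s,t)\le\rho^Z_\tau(s,t)+2\,T(s,t)\,\|\sigma-\tau\|.
\]
\item There is a constant $c_\tau$ such that $\delta_\sigma\ge\delta_\tau-c_\tau\|\sigma-\tau\|$ for all $\sigma$. In particular, $\mathord{\sim_\sigma}\subseteq\mathord{\sim_\tau}$ for all $\sigma$ close enough to $\tau$.
\end{enumerate}
\end{theorem}
\begin{proofsketch}
By~\eqref{eq:joint}, $\delta_\sigma$ satisfies the fixed point equation of $\tau$ up to an error of $2\|\sigma-\tau\|$. We sum this error until a hitting time of finite expectation.
\qed\end{proofsketch}

\begin{example}
The factor $2$ cannot be improved. Let the blue states $s$ and $t$ move to the same absorbing red state with probability $q\in(0,1)$, and loop otherwise. Then $\rho_\tau(s,t)=0$ and $T(s,t)=1/q$. Changing $q$ to $q+\eps$ at $s$ and to $q-\eps$ at $t$ gives distance $2\eps/(q+\eps)$, which is asymptotic to $2T(s,t)\eps$.
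\end{example}

Our main theorem shows that the constant terms $\rho_\tau$ and $\rhog_\tau$ are exact for every chain and every pair of states.

\begin{theorem}\label{thm:main}
The following hold for every labelled Markov chain.
\begin{enumerate}
\item There are perturbations $\sigma_n\to\tau$ with $\delta_{\sigma_n}\to\rho_\tau$. Hence $\limsup_{\sigma\to\tau}\delta_\sigma=\rho_\tau$.
\item There are graph-preserving perturbations $\sigma_n\to\tau$ with $\delta_{\sigma_n}\to\rhog_\tau$. Hence the upper limit of $\delta_\sigma$ over graph-preserving $\sigma\to\tau$ is $\rhog_\tau$.
\item For $s,t\in S$, a number is the limit of $\delta_{\sigma_n}(s,t)$ for some sequence $\sigma_n\to\tau$ if and only if it lies in $[\delta_\tau(s,t),\rho_\tau(s,t)]$.
\end{enumerate}
\end{theorem}

The proof is the subject of Section~\ref{sec:attain}. Combining Theorems~\ref{thm:bounds} and~\ref{thm:main} gives the following.

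\begin{corollary}\label{cor:continuity}
For $s,t\in S$, the following are equivalent.
\begin{enumerate}
\item The function $\sigma\mapsto\delta_\sigma(s,t)$ is continuous at $\tau$.
\item $\delta_\tau(s,t)=\rho_\tau(s,t)$.
\item There is a constant $c$ with $|\delta_\sigma(s,t)-\delta_\tau(s,t)|\le c\,\|\sigma-\tau\|$ for all $\sigma$.
\end{enumerate}
The same holds if $\sigma$ ranges over graph-preserving perturbations and $\rho_\tau$ is replaced by $\rhog_\tau$.
\end{corollary}

For bisimilar states, the equivalence of the first two items recovers~\cite[Theorem~2]{FKPB25} and its converse from~\cite{FKPB26}. Under graph-preserving perturbations, the distance between bisimilar states is continuous if and only if some policy takes them to $D_\tau$ with probability one.

\section{Attaining the Robust Distance}\label{sec:attain}

We remove bisimilar pairs in stages, while changing $\rho$ as little as we wish. Once only equal states are bisimilar, $\delta$ and $\rho$ coincide. Before each stage we merge robustly bisimilar states. This resembles the passage to the quotient by the stability relation in work on road colouring~\cite{CKK02}. Accordingly, call $\tau$ \emph{reduced} if $\mathord{\simeq}=\diag$.

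For a bisimulation $R$ and $(s,t)\in R$, let
\[
P_R(s,t)(u,v)=\frac{\tau(s)(u)\,\tau(t)(v)}{\tau(s)(B)}
\]
if $u$ and $v$ lie in the same $B\in S/R$ and $\tau(s)(B)>0$, and let it be zero otherwise. Then $P_R(s,t)$ is a coupling of $\tau(s)$ and $\tau(t)$ whose support consists of all $R$-related pairs of successors. It is thus a maximal $R$-support coupling in the sense of~\cite{FKPB25}. We obtain a Markov chain $\langle R,P_R\rangle$, which extends to a policy. For $R=\mathord{\sim_\tau}$ we write $P_\sim$.

\begin{lemma}\label{lem:unique}
If $\tau$ is reduced, then a recurrent state has at most one successor in each block.
\end{lemma}
\begin{proofsketch}
If $s$ is recurrent, the Cauchy--Schwarz inequality shows that $(s,s)$ is recurrent under $P_\sim$. Any two bisimilar successors of $s$ are therefore robustly bisimilar.
\qed\end{proofsketch}

For reduced $\tau$, recurrent $s$ and a block $B$ with $\tau(s)(B)>0$, we write $sB$ for the successor of $s$ in $B$.

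\begin{definition}
A \emph{trap} is a closed class $E$ of $\langle\mathord{\sim_\tau},P_\sim\rangle$ that is disjoint from $\diag$. Its stationary distribution is denoted by $m_E$.
\end{definition}

A fixed point that falls short of $\rho_\tau$ does so most on a trap.

\begin{lemma}\label{lem:trap}
Let $\tau$ be reduced and let $d\in\Fix(\tau)$ with $d\neq\rho_\tau$. Then the maximum of $\rho_\tau-d$ is positive. The set $M_d$ of pairs that attain it is contained in $\sim_\tau$ and contains a trap.
\end{lemma}
\begin{proofsketch}
Couplings that are optimal for $d$ do not leave $M_d$. On a closed class of these couplings, Lemma~\ref{lem:unique} forces them to agree with $P_\sim$.
\qed\end{proofsketch}

A \emph{direction} is a map $\eta:S\to\mathbb{R}^S$ such that $\tau_\eps=\tau+\eps\eta$ is a transition function for all small $\eps>0$. Put $b_\eta(s,t)=\max_B|\eta(s)(B)-\eta(t)(B)|$, where $B$ ranges over the blocks of $\tau$. The next definition says that $\eta$ does not, on average, bring the pairs of a trap closer together.

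\begin{definition}\label{def:safe}
A trap $E$ is \emph{safe} for $\eta$ if $\eta(s)$ vanishes outside $\supp(\tau(s))$ for every state $s$ occurring in $E$, and there is $a:E\to\mathbb{R}$ such that
\begin{enumerate}
\item[(i)] $K_{\rho_\tau}(\tau_\eps(s),\tau_\eps(t))\ge\rho_\tau(s,t)+\eps\,a(s,t)$ for all $(s,t)\in E$ and small $\eps>0$,
\item[(ii)] $a(p)=0$ whenever $b_\eta(p)=0$, and
\item[(iii)] $m_E\cdot a\ge0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:safe}
Let $\tau$ be reduced and let $\eta$ be a direction. Suppose that $\sigma_n=\tau+\eps_n\eta$ with $\eps_n\downarrow0$, and that $\rho_{\sigma_n}\to d\neq\rho_\tau$. Then no trap contained in $M_d$ is safe for $\eta$.
\end{lemma}
\begin{proofsketch}
Average the fixed point equations of $\sigma_n$ over the trap. If the trap is safe, the result shows that an optimal policy for $\sigma_n$ never leaves it. Then $d=1$ on the trap, which is impossible.
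\qed\end{proofsketch}

\begin{proposition}\label{prop:split}
Let $\tau$ be reduced and $\delta_\tau\neq\rho_\tau$. Then there are $\sigma_n\to\tau$ with $\mathord{\sim_{\sigma_n}}\subsetneq\mathord{\sim_\tau}$ and $\rho_{\sigma_n}\to\rho_\tau$. If $D_\tau=\diag$, they can be chosen graph-preserving.
\end{proposition}
\begin{proofsketch}
Suppose that a state occurring in a trap has two successors. We perturb the set $F$ of recurrent states in its block. This leaves $|F|-1$ degrees of freedom, apart from changing all these states alike. Safety imposes at most $|F|-1$ homogeneous linear inequalities, and such a system has a nonzero solution. In the remaining case there is a trap that is a deterministic cycle, and we add one transition to a state with the wrong label.
\qed\end{proofsketch}

\begin{proofsketch}[of Theorem~\ref{thm:main}]
The first two parts follow by induction on the number of bisimilar pairs. Each step either passes to a quotient or applies Proposition~\ref{prop:split}. For the third part, we join $\tau$ to $\sigma_n$ by a short path on which $\delta$ is continuous.
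\qed\end{proofsketch}

\section{Algorithm}\label{sec:algorithm}

In all statements about complexity, the input numbers are rationals written in binary.

\begin{theorem}\label{thm:algorithm}
Given $\tau$ and a bisimulation $Z$, one can compute $\rho^Z_\tau$ in polynomial time. In particular, $\rho_\tau$ and $\rhog_\tau$ can be computed in polynomial time.
\end{theorem}
\begin{proof}
Consider the linear program with variables $d(s,t)\in[0,1]$ and $f_{st}(u)\in\mathbb{R}$ that maximizes $\sum_{s,t}d(s,t)$ subject to
\begin{align*}
d(s,t)&=0&&\text{for }(s,t)\in Z,\\
d(s,t)&\le(\tau(s)-\tau(t))\cdot f_{st}&&\text{for }(s,t)\notin S^2_1,\\
f_{st}(u)-f_{st}(v)&\le d(u,v)&&\text{for }(s,t)\notin S^2_1\text{ and }u,v\in S.
\end{align*}
If $d$ is feasible and $(s,t)\notin S^2_1$, then $d(s,t)\le\omega\cdot d$ for all $\omega\in\Omega(\tau(s),\tau(t))$. Thus $d\le\Delta_\tau(d)$, and $d\le\rho^Z_\tau$ by Proposition~\ref{prop:gfp}. By~\eqref{eq:dual}, $\rho^Z_\tau$ is feasible, so it is the unique optimal $d$.

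It remains to compute $D_\tau$. Take the graph on $S^2$ with an edge from each pair to each of its pairs of successors. For $s\neq t$, we have $(s,t)\in D_\tau$ if and only if $S^2_1$ is unreachable from $(s,t)$ in this graph.
\qed\end{proof}

Since $\delta_\tau$ is computable in polynomial time~\cite{CBW12}, so are the jumps $\rho_\tau-\delta_\tau$ and $\rhog_\tau-\delta_\tau$.

\section{Restricted Perturbations}\label{sec:restricted}

Some probabilities may be known exactly, and others may depend on a common parameter. As long as the graph is preserved, continuity depends only on which pairs remain bisimilar.

\begin{theorem}\label{thm:sequence}
Let $\sigma_n\to\tau$ be graph-preserving perturbations that all have the same bisimilarity relation $Z$. Then $Z$ is a bisimulation for $\tau$. Moreover, $\delta_{\sigma_n}(s,t)\to\delta_\tau(s,t)$ if and only if $\rho^Z_\tau(s,t)=\delta_\tau(s,t)$.
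\end{theorem}
\begin{proofsketch}
One implication is Theorem~\ref{thm:bounds}. For the other, let $d$ be a limit point of $(\delta_{\sigma_n})_n$. We show that $\rho^Z_\tau$ vanishes wherever $d$ does, and then that it equals $\delta_\tau$ wherever $d$ does.
\qed\end{proofsketch}

There are only finitely many relations $Z$, so this characterizes continuity on every set of graph-preserving perturbations. An \emph{affine family} is given by $\tau_x=\tau+\sum_{k=1}^m x_k\eta_k$ for $x\in\mathbb{R}^m$ near $0$, where each $\eta_k(s)\in\mathbb{R}^S$ sums to zero and vanishes outside $\supp(\tau(s))$.

\begin{theorem}\label{thm:affine}
Given an affine family and $s,t\in S$, one can decide in polynomial time whether $x\mapsto\delta_{\tau_x}(s,t)$ is continuous at $0$. Given also a rational $c$, it is NP-hard to decide whether $\limsup_{x\to0}\delta_{\tau_x}(s,t)\ge c$.
\end{theorem}
\begin{proofsketch}
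For continuity, apply Theorem~\ref{thm:sequence} to the bisimilarity relation of a generic member of the family. For hardness, we construct a one-parameter family in which a distance tends to $\frac67$ from the left and to $\frac9{11}$ from the right. Copies of it encode the feedback arc set problem.
\qed\end{proofsketch}

This one-parameter family also shows that the direction in Proposition~\ref{prop:split} has to be chosen with care, even when the graph is preserved.

Finally, let $A\subseteq S^2$ contain all transitions of $\tau$. Call $\sigma$ an \emph{$A$-perturbation} if all its transitions lie in $A$. Theorems~\ref{thm:main} and~\ref{thm:algorithm} settle the largest and the smallest choice of $A$. The general case is hard.

\begin{theorem}\label{thm:conp}
Given a chain with two labels, a set $A$ as above and bisimilar states $s,t$, it is coNP-hard to decide whether $\sigma\mapsto\delta_\sigma(s,t)$, restricted to $A$-perturbations, is continuous at $\tau$.
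\end{theorem}
\begin{proofsketch}
We construct two pairs of states such that either distance can be made to jump, but not both. They represent a Boolean variable and its negation. Averages and minima of distances represent disjunctions and conjunctions.
\qed\end{proofsketch}

\section{Conclusions and Future Work}\label{sec:conclusion}

The least pseudometric fixed point of $\Delta_\tau$ is the bisimilarity distance. We have shown that the greatest one is exactly what this distance can become under vanishing perturbations. This turns the test for continuity into a computable error bound, with an exact counterpart for perturbations that preserve the graph.

Some questions remain. First, we have not proved upper bounds that match the hardness results of Theorems~\ref{thm:affine} and~\ref{thm:conp}. Second, we have not implemented our algorithm, and policy iteration may be more practical than the linear program. Finally, it would be interesting to know whether Theorem~\ref{thm:main} extends to probabilistic automata.

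\appendix
\section*{Appendix}

\section{Robust Distances}

\begin{proof}[of Proposition~\ref{prop:gfp}]
Let $d_0$ be $0$ on $Z$ and $1$ elsewhere, and let $d_{k+1}=\Delta_\tau(d_k)$. Since $Z$ is a bisimulation, $d_0$ is a pseudometric and $d_1\le d_0$. So $(d_k)_k$ is a decreasing sequence of pseudometrics. Its limit $d_\infty$ vanishes on $Z$ and, by~\eqref{eq:joint}, lies in $\Fix(\tau)$. If $d$ vanishes on $Z$ and $d\le\Delta_\tau(d)$, then $d\le d_k$ for all $k$ by induction. Hence $d\le d_\infty$.

Consider the finite Markov decision process on $S^2$ in which the pairs of $S^2_1$ are absorbing and the actions of any other pair $(s,t)$ are the vertices of $\Omega(\tau(s),\tau(t))$. By induction, $1-d_k$ is the maximal probability of reaching $Z$ within $k$ steps, and no policy reaches $Z$ within $k$ steps with higher probability. In a finite Markov decision process these values converge to the maximal reachability probabilities, which one memoryless deterministic scheduler attains from all states~\cite[Section~10.6.1]{BK08}. This scheduler is a policy. Hence it is optimal and $d_\infty=\rho^Z_\tau$.
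\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:bounds}]
Let $\eps=\|\sigma-\tau\|$. We use the following standard estimate. Suppose that, under a policy $P$, a set $H$ is reachable from every pair. Then the expected time $T_H$ to reach it is finite. If $g:S^2\to\mathbb{R}$ satisfies
\begin{equation}\label{eq:drift}
g\le0\text{ on }H\qquad\text{and}\qquad g(p)\le P(p)\cdot g+2\eps\text{ for }p\notin H,
\end{equation}
then $g\le2\eps T_H$. This follows by iterating the second inequality until $H$ is reached.

For the first part, let $P$ be the optimal policy, $H=Z\cup\{p\mid\rho^Z_\tau(p)=1\}$ and $g=\delta_\sigma-\rho^Z_\tau$. Every pair outside $H$ reaches $Z$ with positive probability, and $g\le0$ on $H$. Let $p\notin H$. Then $p\notin S^2_1$ and $\rho^Z_\tau(p)=P(p)\cdot\rho^Z_\tau$. By~\eqref{eq:joint},
\[
\delta_\sigma(p)\le\Delta_\tau(\delta_\sigma)(p)+2\eps\le P(p)\cdot\delta_\sigma+2\eps .
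\]
Thus~\eqref{eq:drift} holds.

For the second part, let $H=\mathord{\sim_\tau}\cup S^2_1$ and $g=\delta_\tau-\delta_\sigma$. Choose a policy $P$ for $\tau$ whose couplings are vertices and satisfy $P(p)\cdot\delta_\sigma=\Delta_\tau(\delta_\sigma)(p)$. The pairs that cannot reach $H$ form a self-supporting set disjoint from $\sim_\tau$. By Lemma~\ref{lem:self} there are none. We have $g\le0$ on $H$. For $p\notin H$, we have $\delta_\tau(p)\le P(p)\cdot\delta_\tau$ and, by~\eqref{eq:joint}, $\delta_\sigma(p)\ge P(p)\cdot\delta_\sigma-2\eps$. Thus~\eqref{eq:drift} holds. Only finitely many policies $P$ arise in this way, so $T_H$ is bounded independently of $\sigma$.
\qed\end{proof}

\section{Traps}

In this section we write $\rho$ for $\rho_\tau$ and $\sim$ for $\sim_\tau$. We use the following observation. Let $E$ be a closed class of a chain on pairs in which each $(s,t)\in E$ moves according to a coupling of $\tau(s)$ and $\tau(t)$. Then both projections of $E$ to $S$ are closed under successors and strongly connected, so they are closed classes of $\tau$. In particular, all states occurring in a trap are recurrent.

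\begin{proof}[of Lemma~\ref{lem:unique}]
Let $s$ be recurrent, with block $B_0$. For a sequence $w=B_1\ldots B_k$ of blocks, let $\pi_w=\prod_{i=1}^k\tau(B_{i-1})(B_i)$, where $\tau(B)(B')$ is the common value of $\tau(u)(B')$ for $u\in B$. This is the probability that a path from $s$ visits $B_1,\ldots,B_k$ at times $1,\ldots,k$. Let $\alpha_w$ be the probability that it does so and is in $s$ at time $k$.

Under $P_\sim$, a pair of paths from $(s,s)$ that both follow $w$ has probability equal to the product of their individual probabilities divided by $\pi_w$. Since $\sum_w\pi_w=1$, the Cauchy--Schwarz inequality gives
\[
P_\sim^k(s,s)(s,s)=\sum_{w:\,\pi_w>0}\frac{\alpha_w^2}{\pi_w}\ge\Big(\sum_w\alpha_w\Big)^2=\big(\tau^k(s)(s)\big)^2 .
\]
The right-hand side does not tend to zero. Hence $(s,s)$ lies in a closed class of $P_\sim$. If $u\sim v$ are successors of $s$, then $(u,v)$ lies in the same class and reaches $(s,s)$ with probability one. So $u\simeq v$, and $u=v$ because $\tau$ is reduced.
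\qed\end{proof}

Let $\tau$ be reduced and let $s\sim t$ be recurrent. By Lemma~\ref{lem:unique}, $P_\sim(s,t)$ is the \emph{only} coupling of $\tau(s)$ and $\tau(t)$ that is supported in $\sim$. It gives mass $\tau(s)(B)$ to $(sB,tB)$.

\begin{proof}[of Lemma~\ref{lem:trap}]
Let $g=\rho-d$. By Proposition~\ref{prop:gfp}, $g\ge0$, so its maximum is positive. It vanishes on $\diag\cup S^2_1$, so $M_d$ avoids this set. For $p=(s,t)\in M_d$, choose $\omega_p\in\Omega(\tau(s),\tau(t))$ with $d(p)=\omega_p\cdot d$. Since $\rho(p)\le\omega_p\cdot\rho$, we get $g(p)\le\omega_p\cdot g$. Hence $\omega_p$ is supported in $M_d$, and $M_d\subseteq\mathord{\sim}$ by Lemma~\ref{lem:self}.

The couplings $\omega_p$ define a Markov chain on $M_d$. Let $E$ be one of its closed classes. The states occurring in $E$ are recurrent, so $\omega_p=P_\sim(p)$ for all $p\in E$. Thus $E$ is a trap.
\qed\end{proof}

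\begin{proof}[of Lemma~\ref{lem:safe}]
By~\eqref{eq:closed}, $d\in\Fix(\tau)$, so Lemma~\ref{lem:trap} applies. Suppose that a trap $E\subseteq M_d$ is safe, with $a$ as in Definition~\ref{def:safe}. Let $g_n=\rho-\rho_{\sigma_n}$. Since $E\subseteq M_d\subseteq\mathord{\sim}$, there is $\kappa>0$ such that, for large $n$,
\begin{equation}\label{eq:gap}
g_n(p)\ge g_n(p')+\kappa\qquad\text{for all }p\in E\text{ and }p'\notin\mathord{\sim}.
\end{equation}
We also take $n$ so large that (i) holds for $\eps_n$, and that $\sigma_n(s)$ and $\tau(s)$ have the same support for all $s$ occurring in $E$.

Let $P_n$ be an optimal policy for $\rho_{\sigma_n}$, and let $p=(s,t)\in E$. The coupling $P_n(p)$ is supported on pairs $(sB,tB')$. Those with $B=B'$ lie in $E$, and the others lie outside $\sim$. Let $\lambda_n(p)$ be the total mass of the latter. Comparing marginals gives
\begin{equation}\label{eq:exit}
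\lambda_n(p)\ge\max_B|\sigma_n(s)(B)-\sigma_n(t)(B)|=\eps_n\,b_\eta(p).
\end{equation}

Define a Markov chain $Q_n$ on $E$ by $Q_n(s,t)(sB,tB)=\sigma_n(s)(B)$. It has the same graph as $P_\sim$ on $E$ and converges to it. Its stationary distribution $m_n$ is therefore positive. Every limit point of $(m_n)_n$ is stationary for $P_\sim$ on $E$, so $m_n\to m_E$.

On $E$ we have $Q_n(p)\ge P_n(p)$. Thus $Q_n(p)$ arises from $P_n(p)$ by moving mass $\lambda_n(p)$ from outside $\sim$ into $E$. By~\eqref{eq:gap},
\[
Q_n(p)\cdot g_n\ge P_n(p)\cdot g_n+\kappa\lambda_n(p).
\]
Optimality gives $P_n(p)\cdot\rho_{\sigma_n}=\rho_{\sigma_n}(p)$. Together with (i), this yields
\[
P_n(p)\cdot g_n\ge g_n(p)+\eps_n a(p).
\]
We combine the two inequalities and average with respect to $m_n$. The terms involving $g_n$ cancel by stationarity, which leaves
\begin{equation}\label{eq:average}
\kappa\,m_n\cdot\lambda_n+\eps_n\,m_n\cdot a\le0 .
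\end{equation}

Insert~\eqref{eq:exit}, divide by $\eps_n$ and let $n\to\infty$. We obtain $\kappa\,m_E\cdot b_\eta+m_E\cdot a\le0$. By (iii), $b_\eta$ vanishes on $E$, and by (ii) so does $a$. Now~\eqref{eq:average} shows that $\lambda_n$ vanishes on $E$. The optimal policy $P_n$ thus never leaves $E$, which is disjoint from $\diag$. Hence $\rho_{\sigma_n}=1$ on $E$, and so $d=1$ on $E$. This contradicts $\rho-d>0$ on $M_d$.
\qed\end{proof}

\begin{proof}[of Proposition~\ref{prop:split}]
We construct a direction $\eta$ with two properties:
\begin{enumerate}
\item[(A)] $b_\eta(s,t)>0$ for some $s\sim t$;
\item[(B)] for every trap $E$, either $E$ is safe, or $\rho_{\tau_\eps}=1$ on $E$ for all small $\eps>0$.
\end{enumerate}
This suffices. By compactness, choose $\eps_n\downarrow0$ such that $\rho_{\sigma_n}$ converges to some $d$, where $\sigma_n=\tau_{\eps_n}$. By (A), $\sim$ is not a bisimulation for $\sigma_n$. So Theorem~\ref{thm:bounds} gives $\mathord{\sim_{\sigma_n}}\subsetneq\mathord{\sim}$ for large $n$. If $d\neq\rho$, then by~\eqref{eq:closed} and Lemma~\ref{lem:trap} there is a trap in $M_d$. On this trap $d<1$, and by Lemma~\ref{lem:safe} it is not safe. This contradicts (B), so $d=\rho$.

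Lemma~\ref{lem:trap}, applied to $\delta_\tau$, provides a trap $E_0$. Let $C_0$ be its first projection. We distinguish two cases.

\smallskip\noindent\emph{Case 1: some $s_0\in C_0$ has at least two successors.}
By Lemma~\ref{lem:unique}, $s_0$ has successors in two different blocks $B_1$ and $B_2$. Let $F$ be the set of recurrent states bisimilar to $s_0$. Since $s_0$ occurs in a trap, $|F|\ge2$. Let $V$ be the space of all $x\in\mathbb{R}^F$ whose entries sum to zero. For $x\in V$, put
\[
\eta(s)=x_s(\one_{sB_1}-\one_{sB_2})\quad\text{for }s\in F,\qquad\eta(s)=0\quad\text{otherwise.}
\]
Then $\tau_\eps$ is graph-preserving for small $\eps$. A nonzero $x\in V$ is not constant, so it gives (A). We find one for which all traps are safe.

Call a trap \emph{critical} if its two projections are equal and meet $F$. Every other trap is safe with $a=0$. Indeed, if its projections are equal and avoid $F$, its states are not perturbed. If they are different closed classes $C$ and $C'$, then $\diag$ cannot be reached from $C\times C'$. So $\rho=1$ on $C\times C'$, and both sides of (i) equal one.

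Let $E$ be critical. For $(s,t)\in E$, fix a function $f_{st}$, independent of $x$, that attains the maximum in~\eqref{eq:dual} for $K_\rho(\tau(s),\tau(t))=\rho(s,t)$. Define
\[
a_E(s,t)=(\eta(s)-\eta(t))\cdot f_{st}.
\]
This is linear in $x$, and (i) follows from~\eqref{eq:dual}.

We check (ii). As $\rho(p)\le P_\sim(p)\cdot\rho$ for $p\in E$, the pairs that maximize $\rho$ on $E$ are closed under $P_\sim$. So $\rho$ has a constant value $c$ on $E$. For $(s,t)\in E$, summing over the blocks with $\tau(s)(B)>0$ gives
\[
c=\sum_B\tau(s)(B)\,\big(f_{st}(sB)-f_{st}(tB)\big).
\]
Each difference is at most $\rho(sB,tB)=c$, and hence equals $c$. If $b_\eta(s,t)=0$, it follows that $a_E(s,t)=c\sum_B\eta(s)(B)=0$.

To obtain (iii), we count the critical traps. For each closed class $C$ that meets $F$, fix $s_C\in C\cap F$. A critical trap with projections $C$ contains a pair $(s_C,t)$ with $t\in(C\cap F)\setminus\{s_C\}$. Different traps are disjoint, so there are at most $|C\cap F|-1$ of them. Hence there are at most $|F|-1=\dim V$ critical traps altogether.

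The linear map $x\mapsto(m_E\cdot a_E)_{E\text{ critical}}$ on $V$ therefore either has a nonzero kernel or is bijective. In both cases it sends some nonzero $x$ to a nonnegative vector. For this $x$, all traps are safe.

\smallskip\noindent\emph{Case 2: every state of $C_0$ has exactly one successor.}
By Lemma~\ref{lem:unique}, so does every recurrent state that is bisimilar to a state of $C_0$. Hence, if a trap has $C_0$ as one of its projections, all states occurring in it have exactly one successor. Pick $(s_0,t_0)\in E_0$. Then $(s_0,t_0)\in D_\tau\setminus\diag$, so this case does not arise if $D_\tau=\diag$.

Let $u$ be the successor of $s_0$, and choose a state $z$ with $\ell(z)\neq\ell(u)$. Put $\eta(s_0)=\one_z-\one_u$, and let $\eta$ be zero elsewhere. Then $b_\eta(s_0,t_0)=1$, which gives (A). A trap in which $s_0$ does not occur is safe with $a=0$. If $s_0$ occurs in a trap $E$, then $C_0$ is a projection of $E$. At most one component of each pair in $E$ equals $s_0$. So every pair of its successors under $\tau_\eps$ lies in $E$ or in $S^2_1$. Hence $\rho_{\tau_\eps}=1$ on $E$, which gives (B).
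\qed\end{proof}

\section{Attaining the Robust Distance}

Let $R$ be a bisimulation for $\tau$, and let $[s]$ be the $R$-class of $s$. The quotient chain on $S/R$ inherits the labels and has transition function $\bar\tau([s])(B)=\tau(s)(B)$. Paths project to the quotient and lift from it, so $s$ and $[s]$ have the same traces. We say that $\sigma$ \emph{lifts} a perturbation $\bar\sigma$ of $\bar\tau$ if $\sigma(s)(B)=\bar\sigma([s])(B)$ for all $s\in S$ and $B\in S/R$. For a function $d$ on $(S/R)^2$, put $d^*(s,t)=d([s],[t])$.

\begin{lemma}\label{lem:lift}
If $\sigma$ lifts $\bar\sigma$, then $\Delta_\sigma(d^*)=\Delta_{\bar\sigma}(d)^*$ for all $d$, and $\delta_\sigma=\delta_{\bar\sigma}^*$. Every $\bar\sigma$ has a lift $\sigma$ with $\|\sigma-\tau\|=\|\bar\sigma-\bar\tau\|$, which is graph-preserving if $\bar\sigma$ is.
\end{lemma}
\begin{proof}
Every coupling of $\sigma(s)$ and $\sigma(t)$ projects to a coupling of $\bar\sigma([s])$ and $\bar\sigma([t])$. Conversely, a coupling $\bar\omega$ of the latter is the projection of the coupling
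\[
\omega(u,v)=\bar\omega([u],[v])\,\frac{\sigma(s)(u)}{\sigma(s)([u])}\,\frac{\sigma(t)(v)}{\sigma(t)([v])},
\]
where a term with a zero denominator is read as zero. This proves the first identity. Both operators are monotone and continuous, so iterating them from zero proves the second.

To construct a lift, distribute the mass $\bar\sigma([s])(B)$ over $B$ in proportion to $\tau(s)$ if $\tau(s)(B)>0$, and arbitrarily otherwise. Then $\sum_{u\in B}|\sigma(s)(u)-\tau(s)(u)|=|\bar\sigma([s])(B)-\bar\tau([s])(B)|$. If $\bar\sigma$ is graph-preserving, no support changes.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
In the first two parts, the claims about upper limits follow from the existence of the sequences and Theorem~\ref{thm:bounds}. Let $e_\tau$ stand for $\rho_\tau$ in the first part and for $\rhog_\tau$ in the second. In the second part, all perturbations below are graph-preserving. We show that there are $\sigma_n\to\tau$ with $\delta_{\sigma_n}\to e_\tau$, by induction on the number of pairs in $\sim_\tau$, over all labelled Markov chains. Let $R=\ker e_\tau$, which is a bisimulation.

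Suppose that $R\neq\diag$, and form the quotient by $R$. By Lemma~\ref{lem:lift}, $s\sim_\tau t$ if and only if $[s]\sim_{\bar\tau}[t]$. So the quotient has fewer bisimilar pairs. As $e_\tau$ is a pseudometric with kernel $R$, we have $e_\tau=d^*$ for some $d$, and $d\in\Fix(\bar\tau)$ by Lemma~\ref{lem:lift}. In the second part, $d$ vanishes on $D_{\bar\tau}$, because $e_\tau$ vanishes on $D_\tau$ and the quotient preserves traces. In both parts, Proposition~\ref{prop:gfp} gives $d\le e_{\bar\tau}$.

By induction there are $\bar\sigma_n\to\bar\tau$ with $\delta_{\bar\sigma_n}\to e_{\bar\tau}$. Their lifts from Lemma~\ref{lem:lift} satisfy $\sigma_n\to\tau$ and $\lim_n\delta_{\sigma_n}=e_{\bar\tau}^*\ge e_\tau$. By Theorem~\ref{thm:bounds}, equality holds.

Now suppose that $R=\diag$. In the second part this implies $D_\tau=\diag$. So in both parts $e_\tau=\rho_\tau$ and $\tau$ is reduced. If $\delta_\tau=\rho_\tau$, take $\sigma_n=\tau$. Otherwise Proposition~\ref{prop:split} provides $\tau_n\to\tau$ with fewer bisimilar pairs and $\rho_{\tau_n}\to\rho_\tau$. In the second part, $\tau_n$ has the same graph as $\tau$, so $D_{\tau_n}=\diag$. Thus $e_{\tau_n}=\rho_{\tau_n}$ in both parts. By induction, there is a perturbation $\sigma_n$ of $\tau_n$ with $\|\sigma_n-\tau_n\|\le1/n$ and $\|\delta_{\sigma_n}-\rho_{\tau_n}\|_\infty\le1/n$. This sequence is as required.

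\smallskip
We turn to the third part. By Theorem~\ref{thm:bounds}, every limit lies in the interval. For the converse we simulate discounting, which is known to restore continuity~\cite{JMLM14}. Fix $z\in S$. For any $\sigma$ and $\lambda\in(0,1]$, let $\sigma^\lambda(u)=(1-\lambda)\sigma(u)+\lambda\one_z$. By~\eqref{eq:dual}, every pseudometric $d$ satisfies
\[
K_d(\sigma^\lambda(u),\sigma^\lambda(v))=(1-\lambda)\,K_d(\sigma(u),\sigma(v)).
\]
This has two consequences. First, $\Delta_{\sigma^\lambda}$ is a contraction on pseudometrics. So $\delta_{\sigma^\lambda}=\rho_{\sigma^\lambda}$, and $\delta$ is continuous at $\sigma^\lambda$ by Theorem~\ref{thm:bounds}. Second, $\Delta_{\sigma^\lambda}(\delta_\sigma)\le\delta_\sigma$. So $\delta_{\sigma^\lambda}\le\delta_\sigma$, and the lower bound of Theorem~\ref{thm:bounds} shows that $\delta_{\sigma^\lambda}\to\delta_\sigma$ as $\lambda\to0$.

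Take $\sigma_n$ from the first part and $\lambda=1/n$. By these two facts, $\delta$ is continuous along the polygonal path through $\tau$, $\tau^\lambda$, $\sigma_n^\lambda$ and $\sigma_n$. This path stays within $\|\sigma_n-\tau\|+1/n$ of $\tau$. By the intermediate value theorem, each number in $[\delta_\tau(s,t),\rho_\tau(s,t))$ is the distance between $s$ and $t$ at some point of the path, for all large $n$. The right endpoint is covered by the first part.
\qed\end{proof}

\section{Restricted Perturbations}

\begin{proof}[of Theorem~\ref{thm:sequence}]
The equations that make $Z$ a bisimulation pass to the limit. If $\rho^Z_\tau(s,t)=\delta_\tau(s,t)$, convergence follows from Theorem~\ref{thm:bounds}. Conversely, assume that $\delta_{\sigma_n}(s,t)\to\delta_\tau(s,t)$. Pass to a subsequence with $\delta_{\sigma_n}\to d\in\Fix(\tau)$, and let $R=\ker d$.

We first show that $\rho^Z_\tau$ vanishes on $R$. Let $E$ be a closed class of $\langle R,P_R\rangle$. Fix $n$ so large that every value of $\delta_{\sigma_n}$ on $R$ is smaller than every value outside $R$. Let $M$ be the set of pairs that minimize $\delta_{\sigma_n}$ on $E$. For $(u,v)\in M$, choose $\omega\in\Omega(\sigma_n(u),\sigma_n(v))$ with $\delta_{\sigma_n}(u,v)=\omega\cdot\delta_{\sigma_n}$. As the graph is preserved, $\omega$ is supported in $E\cup(S^2\setminus R)$. By minimality, it is supported in $M$. Lemma~\ref{lem:self}, applied to $\sigma_n$, gives $M\subseteq Z$. So every closed class of $P_R$ meets $Z$, and every pair in $R$ reaches $Z$ with probability one under $P_R$.

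Next let $N=\{p\mid d(p)=\delta_\tau(p)\}$, which contains $(s,t)$. For $p=(u,v)\in N\setminus S^2_1$, choose $\omega_p\in\Omega(\tau(u),\tau(v))$ with $d(p)=\omega_p\cdot d$. Then
\[
\delta_\tau(p)\le\omega_p\cdot\delta_\tau\le\omega_p\cdot d=\delta_\tau(p).
\]
So $\omega_p$ is supported in $N$, and $g=\rho^Z_\tau-\delta_\tau\ge0$ satisfies $g(p)\le\omega_p\cdot g$. If $g$ had a positive maximum on $N$, the pairs of $N$ attaining it would form a self-supporting set. By Lemma~\ref{lem:self}, they would lie in $N\cap\mathord{\sim_\tau}\subseteq R$, where $g$ vanishes. Hence $g=0$ on $N$.
\qed\end{proof}

We now construct the one-parameter family used for Theorem~\ref{thm:affine}. Let $g=(0\;1\;3)$ and $h=(0\;2\;3)$ be permutations of $I=\{0,1,2,3\}$. They generate the alternating group, which acts transitively on pairs of distinct elements. For each $i\in I$ there are eight states, with transitions
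\begin{align*}
s_i&\mapsto\tfrac12y_i+\tfrac12y'_i, & y_i&\mapsto\tfrac12a_i+\tfrac12b_i, & a_i&\mapsto z_{g(i)}, & z_i&\mapsto s_i,\\
c_i&\mapsto\tfrac12z_i+\tfrac12z'_i, & y'_i&\mapsto\tfrac12c_i+\tfrac12s_i, & b_i&\mapsto z'_{h(i)}, & z'_i&\mapsto s_i.
\end{align*}
There are five labels: one for all $s_i$, one for all $y_i,y'_i$, one for all $a_i,b_i,c_i$, one for all $z_i$, and one for all $z'_i$. The function $\tau_\xi$ differs only at $s_0$, which moves to $y_0$ and $y'_0$ with probabilities $\frac12+\xi$ and $\frac12-\xi$.

\begin{lemma}\label{lem:gadget}
The distance $\delta_{\tau_\xi}(s_0,s_1)$ is $0$ at $\xi=0$. It tends to $\frac67$ as $\xi\uparrow0$ and to $\frac9{11}$ as $\xi\downarrow0$.
\end{lemma}
\begin{proof}
At $\xi=0$, forgetting the index defines a bisimulation. Let $\xi\neq0$, and write $d=\delta_{\tau_\xi}$, $v_{ij}=d(s_i,s_j)$ and $w_{ij}=d(y_i,y'_j)$. The fixed point equation gives
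\begin{gather*}
d(a_i,a_j)=v_{g(i)g(j)},\quad d(b_i,b_j)=v_{h(i)h(j)},\quad d(c_i,c_j)=v_{ij},\quad d(a_i,b_j)=1,\\
d(a_i,c_j)=\tfrac12+\tfrac12v_{g(i)j},\qquad d(b_i,c_j)=\tfrac12+\tfrac12v_{h(i)j},
\end{gather*}
and therefore
\begin{gather*}
d(y_i,y_j)=\tfrac12(v_{g(i)g(j)}+v_{h(i)h(j)}),\qquad d(y'_i,y'_j)=v_{ij},\\
w_{ij}=\tfrac34+\tfrac14\min\{v_{g(i)j},v_{h(i)j}\}.
\end{gather*}
Let $i>j$. A coupling of $\tau_\xi(s_i)$ and $\tau_\xi(s_j)$ is determined by the masses $\lambda_{ij},\lambda_{ji}\in[0,\frac12]$ of $(y_i,y'_j)$ and $(y'_i,y_j)$. The only constraint is that $\lambda_{ji}-\lambda_{ij}$ equals $\xi$ if $j=0$, and $0$ otherwise. Every such choice satisfies
\begin{equation}\label{eq:gadget}
\begin{split}
v_{ij}\le{}&\tfrac14v_{g(i)g(j)}+\tfrac14v_{h(i)h(j)}+\tfrac12v_{ij}\\
&+\lambda_{ij}\big(w_{ij}-d(y_i,y_j)\big)+\lambda_{ji}\big(w_{ji}-d(y'_i,y'_j)\big),
\end{split}
\end{equation}
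with equality for an optimal coupling.

Let $\xi\to0$ along a sequence of constant sign on which $d$ converges. Taking $\lambda_{ij},\lambda_{ji}\le|\xi|$ in~\eqref{eq:gadget} shows that, in the limit, the pairs maximizing $v_{ij}$ are closed under $g$ and $h$. By transitivity, all $v_{ij}$ with $i\neq j$ have the same limit $v$. For $i\neq j$, the limit of $w_{ij}$ is then $\frac34$ if $ij$ belongs to $G=\{01,02,13,23,30\}$, and $\frac34+\frac v4$ otherwise.

Sum~\eqref{eq:gadget} over $i>j$. The terms without $\lambda$ cancel, since $g$ and $h$ permute the unordered pairs. Divide by $\Lambda=\sum_{i\neq j}\lambda_{ij}\ge3|\xi|$, and put $\theta=\sum_{ij\in G}\lambda_{ij}/\Lambda$. We obtain $0\le\frac34+\frac v4(1-\theta)-v+o(1)$, that is,
\[
v\,(3+\theta)\le3+o(1).
\]
The error term is uniform in $\lambda$, and equality holds for optimal couplings. Hence $v=3/(3+\theta^*)$, where $\theta^*$ is the limit of the largest feasible $\theta$.

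The matrix $\lambda$ is the sum of a nonnegative symmetric matrix and a forced part. The forced part has the entry $|\xi|$ at $01,02,03$ if $\xi>0$, and at $10,20,30$ if $\xi<0$. The symmetric part has at most half of its weight on $G$, because $G$ never contains both $ij$ and $ji$.

If $\xi>0$, the forced part has two thirds of its weight on $G$. So $\theta^*=\frac23$ and $v=\frac9{11}$. If $\xi<0$, it has one third of its weight on $G$, so $\theta\le\frac12$. Choosing $\lambda_{13}=\lambda_{31}=\frac14$ and no other symmetric part gives $\theta\to\frac12$. So $\theta^*=\frac12$ and $v=\frac67$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:affine}]
Let $Z$ be the coarsest equivalence relation such that related states $u,v$ have the same label and satisfy $\tau(u)(B)=\tau(v)(B)$ and $\eta_k(u)(B)=\eta_k(v)(B)$ for all $k$ and all $B\in S/Z$. Partition refinement computes it in polynomial time (compare~\cite{KT20}). It is a bisimulation for every $\tau_x$. An equivalence relation not contained in $Z$ is a bisimulation for $\tau_x$ only for $x$ in a proper, possibly empty, affine subspace. Hence $\mathord{\sim_{\tau_x}}=Z$ for some $x$ arbitrarily close to $0$. By Theorems~\ref{thm:bounds} and~\ref{thm:sequence}, continuity holds if and only if $\rho^Z_\tau(s,t)=\delta_\tau(s,t)$. This can be checked in polynomial time by Theorem~\ref{thm:algorithm} and~\cite{CBW12}.

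For hardness, take a directed graph with $r\ge1$ arcs, and let $\alpha$ be the largest size of an acyclic set of arcs. Deciding whether $\alpha$ is at least a given number is the NP-hard feedback arc set problem~\cite{K72}. Introduce a parameter $x_k$ for each vertex $k$. For each arc $(k,l)$, take a copy of the chain of Lemma~\ref{lem:gadget}, with fresh labels and $\xi=x_k-x_l$. Add states $s$ and $t$ with a common label, which move uniformly to the copies of $s_0$ and of $s_1$, respectively.

Different copies have different labels, so $\delta_{\tau_x}(s,t)$ is the average over the copies of the distance between $s_0$ and $s_1$. The arcs with $x_k<x_l$ form an acyclic set. Conversely, for any acyclic set there are distinct, arbitrarily small parameter values such that $x_k<x_l$ on all its arcs. By Lemma~\ref{lem:gadget},
\[
\limsup_{x\to0}\delta_{\tau_x}(s,t)=\frac9{11}+\Big(\frac67-\frac9{11}\Big)\frac{\alpha}{r},
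\]
which completes the reduction.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:conp}]
Let $\varphi$ be a formula built from literals by binary conjunctions and disjunctions. We construct an instance of linear size that is discontinuous if and only if $\varphi$ is satisfiable. There is an absorbing red state $r$. Other states are blue unless stated otherwise.

\smallskip\noindent\emph{Variables.}
For each variable $X$, take absorbing states $a,b_1,b_2$ and states $u_1,u_2$, where $u_i$ moves to $b_i$ with probability one. Besides the transitions of $\tau$, the set $A$ contains only the transitions
\[
a\to u_i,\qquad b_i\to a,\qquad u_i\to r\qquad(i=1,2)
\]
of each variable. The literal $X$ is represented by the pair $(a,b_1)$, and $\neg X$ by $(a,b_2)$. Both pairs are bisimilar for $\tau$.

Give probability $\eps>0$ to $a\to u_2$, $b_2\to a$ and $u_2\to r$, and zero to the other three new transitions. Then $a$ reaches $r$ almost surely, while $b_1$ stays absorbing. So $\delta_\sigma(a,b_1)=1$. Symmetrically, we can achieve $\delta_\sigma(a,b_2)=1$. However, we claim that every $A$-perturbation of size $\eps\le\frac12$ satisfies
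\begin{equation}\label{eq:conflict}
\min\{\delta_\sigma(a,b_1),\delta_\sigma(a,b_2)\}\le2\eps .
\end{equation}

Put $v_i=\delta_\sigma(a,b_i)$, $w=\delta_\sigma(b_1,b_2)$, $\alpha_i=\sigma(a)(u_i)$, $\beta_i=\sigma(b_i)(a)$ and $\alpha=\alpha_1+\alpha_2$. If $\alpha=0$, then $a$, $b_1$ and $b_2$ are bisimilar and the claim holds. So let $\alpha>0$. Both $u_i$ and $b_i$ move to $b_i$ with probability at least $1-\eps$, so $\delta_\sigma(u_i,b_i)\le\eps$. Couple $a$ and $b_1$ so that at most one of them leaves its state. With the triangle inequality, this gives
\[
(\alpha+\beta_1)\,v_1\le\alpha_1\eps+\alpha_2(\eps+w).
\]
Hence $v_1\le\eps+\alpha_2w/\alpha$, and symmetrically $v_2\le\eps+\alpha_1w/\alpha$. So $v_1+v_2\le2\eps+w$. Coupling $b_1$ and $b_2$ in the same way gives $(\beta_1+\beta_2)w\le\beta_1v_2+\beta_2v_1$, and $w=0$ if $\beta_1=\beta_2=0$. In either case $w\le\max\{v_1,v_2\}$, which proves~\eqref{eq:conflict}.

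\smallskip\noindent\emph{Connectives.}
These gadgets follow the idea of the P-hardness proof for bisimilarity in~\cite{CBW12}. For states $u,v$, let $\langle u,v\rangle$ be a fresh state with two equally likely fresh successors: a blue one whose only successor is $u$, and a red one whose only successor is $v$. Every $d\in\Fix(\tau)$ satisfies
\[
d(\langle u,v\rangle,\langle u',v'\rangle)=\tfrac12d(u,u')+\tfrac12d(v,v').
\]
Suppose that $\psi$ and $\chi$ are represented by $(u,u')$ and $(v,v')$. Represent $\psi\vee\chi$ by $(\langle u,v\rangle,\langle u',v'\rangle)$. Represent $\psi\wedge\chi$ by two fresh states. The first moves uniformly to $\langle u,v\rangle$ and $\langle u',v'\rangle$, and the second moves uniformly to $\langle u,v'\rangle$ and $\langle u',v\rangle$. Write $d_\psi$ for the value of $d$ on the pair representing $\psi$. Evaluating the two vertex couplings gives
\begin{equation}\label{eq:gates}
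d_{\psi\vee\chi}=\tfrac12(d_\psi+d_\chi),\qquad d_{\psi\wedge\chi}=\tfrac12\min\{d_\psi,d_\chi\}.
\end{equation}

\smallskip\noindent\emph{Correctness.}
Let $(s,t)$ represent $\varphi$. Applying~\eqref{eq:gates} to $\delta_\tau$ shows that $s\sim_\tau t$. By compactness, the distance is discontinuous if and only if there are $A$-perturbations $\sigma_n\to\tau$ with $\delta_{\sigma_n}\to d$ and $d_\varphi>0$. Any such limit lies in $\Fix(\tau)$ by~\eqref{eq:closed}. By~\eqref{eq:gates}, $d_\varphi>0$ if and only if $\varphi$ evaluates to true when exactly the literals with a positive value of $d$ are taken to be true.

If $d_\varphi>0$, then by~\eqref{eq:conflict} these literals include no complementary pair, so they extend to a satisfying assignment. Conversely, given a satisfying assignment, perturb the states of each variable so that its true literal has distance one, and let $\eps\to0$. Every limit point $d$ then has $d_\varphi>0$.
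\qed\end{proof}

\end{document}
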